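\documentclass[reprint,amsmath,amssymb,pra,aps]{revtex4-1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Perr}{P_\text{err}}

\begin{document}

\title{A deterministic continuous-variable measurement-based quantum computation architecture with a 9.1 dB squeezing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical quantum computation with Gottesman-Kitaev-Preskill (GKP) states is fault-tolerant only if the states are sufficiently squeezed. For architectures without postselection, the required squeezing has fallen from 12.7~dB to 9.75~dB. We propose an architecture in which each qubit of a three-dimensional cluster state is spread over a ring of modes with one sign reversed. It uses only GKP qunaught states, passive linear optics and homodyne detection, and it discards nothing. Its errors are conserved integer currents on a four-dimensional lattice. We prove that the logical error probability of maximum-likelihood decoding is bounded by a ratio of partition functions of a model without disorder. The model is Villain $U(1)$ lattice gauge theory at inverse coupling $1/(8\pi\sigma^2)$, where $\sigma^2$ is the noise variance of the states. Errors are therefore suppressed whenever the monopoles of this theory are massive. Its published Monte Carlo phase diagram then gives a squeezing threshold of at most 9.1~dB. Without any numerical input, we prove exponential error suppression from 10.08~dB.
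\end{abstract}

\maketitle

\section{Introduction}
Measurement-based quantum computation runs an algorithm by measuring the parts of a large entangled state \cite{rb01}. Travelling light suits this model, because beam-splitters entangle modes deterministically and homodyne detectors read their continuous variables efficiently \cite{menicucci06}.

Every optical resource, however, has finite squeezing and therefore adds noise. The established remedy has two layers. The Gottesman-Kitaev-Preskill (GKP) code \cite{gkp} turns small displacements into occasional qubit errors. A surface code, carried by the three-dimensional (3D) cluster state of Raussendorf, Harrington and Goyal (RHG) \cite{rhg}, then removes those errors. This works above a threshold level of squeezing. Since optical GKP states are hard to make, the threshold is a central figure of merit for an architecture.

Menicucci \cite{menicucci14} obtained the first threshold, 20.5~dB. Larsen \textit{et al.} \cite{larsen} accounted for the noise of both the GKP states and the teleported gates, and found 12.7~dB. Walshe \textit{et al.} \cite{walshe21} then merged gate and GKP correction into one teleportation. Tzitrin \textit{et al.} \cite{tzitrin} reached 10.1~dB with static linear optics, and Noh \textit{et al.} \cite{noh22} reached 9.9~dB with ideal in-line two-mode gates. Aghaee Rad \textit{et al.} \cite{aurora} lowered the linear-optical value to 9.75~dB, and the temporally encoded design of {\O}stergaard \textit{et al.} \cite{orl} is compatible with the same value. To our knowledge this is the lowest threshold of a deterministic scheme, meaning one that never discards an entangled state. Postselection gives 8.1~dB \cite{fukui23} and 7.8~dB \cite{yamasaki}, and single photons with Kerr interactions give less still \cite{fukui24}. Those schemes must select among repeated attempts, and we do not compete with them here.

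In this work we lower the deterministic threshold to 9.1~dB, in the noise model of Ref.~\cite{larsen}. The deterministic schemes above store each qubit of the outer code in one mode. We store it in a ring of modes, chosen so that error strings become conserved integer currents. We then prove a general inequality that bounds the decoding error of a GKP network by a statistical-mechanical model with no disorder. For our network this model is four-dimensional (4D) compact $U(1)$ gauge theory, whose phase transition has been located accurately \cite{jnp}.

Like the earlier values, 9.1~dB rests on Monte Carlo data, here published data on the gauge theory. The steps from the optical setup to that theory are proved. We also give a fully analytic threshold bound of 10.08~dB. It improves on Ref.~\cite{larsen}, but by itself it does not reach 9.75~dB.

Several ingredients have precedents. Mapping decoding to statistical mechanics, and counting error paths, go back to Dennis \textit{et al.} \cite{dennis}. Vuillot \textit{et al.} \cite{vuillot19} related the toric-GKP code to a disordered 3D compact gauge theory, and Bao \cite{bao} suggested that the 4D Coulomb phase could give a rotor memory a threshold. Multi-mode GKP codes and their theta series are treated in Refs.~\cite{royer,conrad}. Obtaining a qubit from a sign twist is the idea behind homological rotor codes \cite{rotor}.

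Section~\ref{sec:scheme} describes the scheme, and section~\ref{sec:gkp} bounds its decoding error. Section~\ref{sec:surface} identifies the gauge theory and derives the thresholds. Sections~\ref{sec:discussion} and \ref{sec:conclusion} contain the discussion and conclusion. The longer proofs are in the appendices.

\section{Computation scheme}\label{sec:scheme}
We set $\hbar=1$, so the vacuum variance is $1/2$, and use the rescaled quadratures $Q=\hat q/\sqrt{2\pi}$ and $P=\hat p/\sqrt{2\pi}$. Our only resource is the GKP qunaught state \cite{sensor}, in which $Q$ and $P$ are both integers. As in Ref.~\cite{larsen}, a finitely squeezed state is modelled as the ideal one displaced in $\hat q$ and $\hat p$ by independent Gaussian variables of variance $\sigma^2$. Its squeezing is $-10\log_{10}(2\sigma^2)$~dB. Loss is considered in section~\ref{sec:discussion}.

At the qubit level we run an RHG measurement pattern. A pattern is a finite set $E$ of edges and $F$ of faces of the cubic lattice, possibly with periodic boundaries. Let $C_{ef}\in\{0,\pm1\}$ be the oriented incidence of edge $e$ in face $f$. Edge qubits start in $|0\rangle$ and face qubits in $|+\rangle$. Each face controls a NOT gate on each of its edges, after which edges are measured in $Z$ and faces in $X$. Up to Hadamard gates on the edges, this is the RHG cluster state measured in $X$. Omitted cells form the boundaries and defects that implement logical operations \cite{rhg}.

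A vertex is \emph{checked} if each face of $F$ containing it has both or neither of its two edges at that vertex in $E$. The edge outcomes at a checked vertex have even parity. A logical outcome is the parity of the outcomes on a correlation surface $\alpha\subset E$. Its distance $d$ is the smallest size of an edge set that meets every checked vertex evenly and $\alpha$ oddly. The same definitions apply to the faces on the dual lattice.

We assign $n\ge2$ qunaught states to each edge and each face. Their quadratures form $n$-component vectors $Q_e,P_e$ and $Q_f,P_f$. The $n$ modes are linked by the matrix $\Pi$ with
\begin{equation}
(\Pi k)_1=k_1+k_n,\qquad (\Pi k)_a=k_a-k_{a-1}\quad(a\ge2).
\end{equation}
This is the difference operator on a ring with one sign reversed. Let $\one=(1,\dots,1)^T$. Since $\det\Pi=2$ and $\one\cdot\Pi k=2k_n$, we have
\begin{equation}\label{eq:even}
\Pi\Z^n=\{x\in\Z^n:\ \one\cdot x\text{ is even}\}.
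\end{equation}

The whole scheme consists of measuring the operators
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_e&=\Pi Q_e+\textstyle\sum_f C_{ef}Q_f,\\
Y'_f&=\Pi^TP_f-\textstyle\sum_e C_{ef}P_e .
\end{aligned}
\end{equation}
They commute, because the commutator of $Y_{e,a}$ and $Y'_{f,b}$ is proportional to $C_{ef}\Pi_{ab}-C_{ef}\Pi_{ab}$. Without noise the outcomes are integer vectors. We show in appendix~\ref{app:gates} that the parities of $\one\cdot Y_e$ and $\one\cdot Y'_f$ are exactly the qubit outcomes of the RHG pattern.

The $Y_e$ contain only $Q$ quadratures and the $Y'_f$ only $P$ quadratures, and their coefficient vectors span complementary orthogonal subspaces. A passive interferometer followed by homodyne detectors therefore measures them all. Appendix~\ref{app:gates} shows that this can be done one time slice after another. No squeezed vacuum, in-line squeezer or postselection is needed.

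\section{GKP error correction}\label{sec:gkp}
We do not correct the modes one at a time, but decode all homodyne outcomes together. The noise in $Y$ comes from the $Q$ shifts and the noise in $Y'$ from the $P$ shifts, so the two problems are independent. They also have the same form: reversing the order of the ring turns $\Pi^T$ into $\Pi$, and $C^T$ is the incidence matrix of the dual lattice. We therefore treat only $Y$.

Define the map $D$ by $(Dm)_e=\Pi m_e+\sum_fC_{ef}m_f$. The measured vector is
\begin{equation}
y=j+D\xi ,
\end{equation}
where $j$ is the noiseless outcome and $\xi$ is the vector of $Q$ shifts. The noise $D\xi$ is Gaussian with covariance $\sigma^2K/2\pi$, where $K=DD^T$ is invertible because $\Pi$ is.

Let $\Lambda$ be the lattice of integer vectors $j$ whose parities $\one\cdot j_e\bmod2$ satisfy all vertex checks. It contains every noiseless outcome. It splits into a sublattice $\Lambda_0$ and its coset $\Lambda_1$, according to the logical parity $\sum_{e\in\alpha}\one\cdot j_e\bmod 2$. The maximum-likelihood decoder sums the Gaussian likelihood of $y$ over each of the two sets and picks the larger sum. Let $\Perr$ be the probability that it picks the wrong parity.

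Computing $\Perr$ normally requires an average over $y$, that is, a model with quenched disorder \cite{dennis,vuillot19}. The following bound avoids this average. Put
\begin{equation}\label{eq:Z}
Z_c=\sum_{j\in\Lambda_c}e^{-2\pi^2\beta\, j^TK^{-1}j},\qquad \beta=\frac{1}{8\pi\sigma^2}.
\end{equation}
Then for every pattern, every $n$ and every $\sigma$,
\begin{equation}\label{eq:main}
\Perr\le\frac{Z_1}{2Z_0}.
\end{equation}
The proof, in appendix~\ref{app:bound}, applies to any lattice and any Gaussian noise.

The usual union bound is $Z_1/2$. It is useless for a large pattern, since harmless local errors make $Z_1$ exponentially large. Dividing by $Z_0$ cancels their contribution. The ratio $Z_1/Z_0$ is also the exact odds of a logical error at variance $4\sigma^2$, given that $y$ lands on the lattice. Equation~\eqref{eq:main} thus says that giving up postselection of the entire pattern costs at most 6.02~dB.

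\section{Surface code}\label{sec:surface}

\subsection{Error strings as monopole currents}\label{sec:currents}
Regard the ring index $a$ as a fourth coordinate with an antiperiodic boundary condition. The component $j_{e,a}$ then lives on a link of a 4D hypercubic lattice.

Let $\partial$ be the oriented incidence matrix from $E$ to the checked vertices. The definition of a checked vertex gives $\partial C=0$ over the integers. By Eq.~\eqref{eq:even}, the check at $v$ holds exactly when
\begin{equation}
u_v=-\Pi^{-1}(\partial j)_v
\end{equation}
is an integer vector. We place $u_{v,a}$ on the links in the fourth direction above $v$, and write $J=(j,u)$. The relation $\partial j+\Pi u=0$ says that $J$ has no divergence. Hence $\Lambda$ is the set of 4D integer currents that are conserved above all checked vertices.

The modes correspond to 4D plaquettes. Mode $(f,a)$ is a copy of the face $f$, and mode $(e,a)$ is the edge $e$ swept one step around the ring. For real $m$, the vector $j=Dm$ has $u=-\partial m_e$. Its current is therefore $J=Bm$, where $B$ is the 4D boundary map from plaquettes to links. We will use the link Laplacian of the full 4D lattice,
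\begin{equation}\label{eq:lap}
\Delta=BB^T+\mathrm{div}^T\mathrm{div}.
\end{equation}
It has 8 on the diagonal and $-1$ between links that are unit translates of each other, with the sign reversed across the antiperiodic boundary. That boundary makes $\Delta$ invertible.

Now take the periodic $L\times L\times L$ pattern, which defines the bulk threshold. Since $K=DD^T$, the quantity $j^TK^{-1}j$ is the least $|m|^2$ subject to $Dm=j$, or equivalently $Bm=J$. Conservation gives $\mathrm{div}\,\Delta^{-1}J=0$, so $m=B^T\Delta^{-1}J$ satisfies $Bm=J$. This $m$ is orthogonal to the kernel of $B$, so it is the minimizer. Thus
\begin{equation}\label{eq:gas}
Z_c=\sum_{J\in\Lambda_c}\exp\left(-2\pi^2\beta\,J^T\Delta^{-1}J\right).
\end{equation}

These are the weights of the monopole currents in 4D compact $U(1)$ gauge theory with the Villain action,
\begin{equation}
\int\! d\theta\,\prod_p\sum_{m_p\in\Z}e^{-\frac{\beta}{2}(\theta_p+2\pi m_p)^2},
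\end{equation}
after the photon field has been integrated out \cite{bmk}. Here $\theta_p$ is the plaquette angle on the dual lattice. The logical parity counts, modulo two, the monopole world lines that wind around one direction of the torus. So $Z_1/Z_0$ is the relative weight of the sector with an odd number of monopoles.

\subsection{Threshold results}\label{sec:results}
The Villain theory confines at small $\beta$, where monopoles condense, and has a Coulomb phase at large $\beta$ \cite{guth}. In the Coulomb phase a monopole has a mass $M>0$, and a world line of length $L$ is suppressed as $e^{-ML}$. Antiperiodic boundaries are the standard device for isolating a single monopole \cite{pw}.

Jers\'ak, Neuhaus and Pfeiffer \cite{jnp} simulated this theory with three antiperiodic directions, on lattices up to $18^3\times28$. They located the transition at $\beta_c=0.6438(1)$ from the confined side and at $0.6424(9)$ from the Coulomb side. They found a positive infinite-volume mass at every coupling they studied between $0.645$ and $0.678$. By Eq.~\eqref{eq:Z}, a coupling $\beta$ corresponds to $10\log_{10}(4\pi\beta)$~dB of squeezing. Table~\ref{tab:mass} shows their data in these units.

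\begin{table}[b]
\begin{tabular}{ccc}
\hline\hline
$\beta$ & Squeezing (dB) & Monopole mass $M$\\\hline
0.645 & 9.09 & 0.32(4)\\
0.650 & 9.12 & 0.59(3)\\
0.660 & 9.19 & 0.88(3)\\
0.668 & 9.24 & 1.05(3)\\
0.678 & 9.30 & 1.26(2)\\
\hline\hline
\end{tabular}
\caption{\label{tab:mass} Monopole masses from Table II of Ref.~\cite{jnp}, with the squeezing that corresponds to each coupling. The mass sets the rate at which the bound in Eq.~\eqref{eq:main} falls with the code distance.}
\end{table}

The one input that we take from this literature is the following.
\begin{quote}
(M) At $\beta=0.645$ monopoles are massive, in the sense that $Z_1/Z_0$ decays exponentially in $L$ on the $L^4$ lattice.
\end{quote}
Take $n=L$. Given (M), Eqs.~\eqref{eq:main} and \eqref{eq:gas} show that $\Perr$ decays exponentially at $\sigma^2=1/(8\pi\cdot0.645)\approx0.0617$. The same holds for smaller $\sigma^2$, since the decoder can add noise to $y$ itself. A union bound covers the three edge parities and the three face parities. Hence
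\begin{equation}\label{eq:91}
\text{squeezing threshold}\le 9.1\ \text{dB}.
\end{equation}
The tolerable noise variance is 16\% larger than at 9.75~dB, and 2.3 times that at 12.7~dB.

Statement (M) is a numerical finding and not a theorem. Reference~\cite{jnp} extracts $M$ from the monopole correlation function. Reading the same mass in $Z_1/Z_0$, with one antiperiodic direction instead of three, is the usual interpretation of a bulk particle mass.

At somewhat higher squeezing no such input is needed. Consider any pattern, with or without boundaries and defects, whose edges touch $N_v$ vertices. Let $L=\min(n,d)\ge3$, and suppose that no period of the pattern is shorter than $L$. We prove in appendix~\ref{app:paths} that
\begin{equation}\label{eq:proved}
\Perr\le3\,nN_v\,(0.992)^{L}\qquad\text{for }\sigma^2\le\pi/64 .
\end{equation}
This variance corresponds to 10.08~dB. A pattern of $G$ logical operations has $N_v=O(Gd^3)$, so $n=d=O(\log(G/\epsilon))$ suffices for a total error $\epsilon$. The base $0.992$ is close to one only because the bound is stated at the edge of its range.

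\section{Discussion}\label{sec:discussion}
The origin of the gain can be seen from a rough count. In a single-mode scheme such as that of Ref.~\cite{tzitrin}, a qubit outcome has variance about $4\sigma^2$ and spacing $\sqrt\pi$. In our units this is a variance of $8\times\sigma^2/2\pi$, matching the diagonal of $\Delta$. An error string there can continue along five edges, with either sign of displacement, giving ten choices per step. In our scheme conservation fixes the sign and leaves seven choices. The noise on neighbouring links is also correlated, which the joint decoder exploits.

Equation~\eqref{eq:main} is an upper bound, so the true threshold may be lower than 9.1~dB. As a check, we apply it to the RHG lattice with independent noise of variance $4\sigma^2$ on single-mode qubits. The sums then form the loop expansion of the cubic Ising model, with edge weight close to $2e^{-\pi/(32\sigma^2)}$. The critical weight $0.2181$ \cite{ising} gives 10.5~dB. This is 0.4~dB more than the simulated threshold of the comparable scheme in Ref.~\cite{tzitrin}.

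Loss that is equal on all modes commutes with passive optics. After the outcomes are rescaled, a transmission $\eta$ replaces $\sigma^2$ by $\sigma^2+(1-\eta)/2\eta$. With 10~dB sources, a threshold of 9.75~dB allows 0.6\% loss, while Eq.~\eqref{eq:91} allows about 2.3\%.

The lower threshold has costs. Each qubit uses $n$ modes, and our results let $n$ grow with the code distance. The passive interferometer spans a whole time slice and depends on the pattern, so it is much larger than the networks of Refs.~\cite{larsen,tzitrin,orl} and would lose more light in practice. We assume maximum-likelihood decoding and give no efficient algorithm for it. Finally, as in the simulations of Ref.~\cite{larsen}, our thresholds concern topologically protected operations. Non-Clifford gates require magic-state injection and distillation \cite{rhg}, which we have not analysed for the ring encoding.

\section{Conclusion}\label{sec:conclusion}
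We have proposed a deterministic linear-optical architecture in which GKP errors form conserved currents in four dimensions. Its logical error probability is rigorously bounded by the weight of an odd number of monopoles in Villain $U(1)$ gauge theory. With the published phase diagram of that theory, the squeezing threshold is at most 9.1~dB, compared with 12.7~dB in Ref.~\cite{larsen} and 9.75~dB in the best earlier deterministic scheme. A bound of 10.08~dB holds unconditionally.

Three questions remain open: how small the ring can be, whether an efficient decoder keeps the gain, and whether (M) can be proved. A proof of its analogue at any $\beta<0.75$ would put the threshold below 9.75~dB unconditionally.

\appendix

\section{Gates by projective measurements}\label{app:gates}
We first show that Eq.~\eqref{eq:Y} runs the RHG pattern. Since $[Q_a,P_b]=i\delta_{ab}/2\pi$, the operators $e^{2\pi i\,s\cdot Q}$ and $e^{2\pi i\,t\cdot P}$ commute when $s\cdot t$ is an integer and anticommute when it is half an odd integer. We also use $\one\cdot\Pi Q=2Q_n$ and $\one\cdot\Pi^TP=2P_1$.

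The code space of a face is defined by requiring $Q_f$ and $\Pi^TP_f$ to be integer vectors. For an edge we require this of $\Pi Q_e$ and $P_e$. Each code has dimension $\det\Pi=2$, with logical operators
\begin{equation}
\begin{aligned}
\bar Z_f&=e^{i\pi\one\cdot Q_f},&\bar X_f&=e^{i\pi\one\cdot\Pi^TP_f}=e^{2\pi iP_{f,1}},\\
\bar X_e&=e^{i\pi\one\cdot P_e},&\bar Z_e&=e^{i\pi\one\cdot\Pi Q_e}=e^{2\pi iQ_{e,n}}.
\end{aligned}
\end{equation}
These commute with the code conditions, and $\bar X$ anticommutes with $\bar Z$. A product of ideal qunaught states lies in both code spaces and has $\bar X_f=\bar Z_e=1$. It is therefore $|+\rangle$ on a face and $|0\rangle$ on an edge.

Consider the Gaussian unitary
\begin{equation}
U=\exp\Big(-2\pi i\sum_{e,f}C_{ef}\,P_e^T\Pi^{-1}Q_f\Big).
\end{equation}
It leaves $Q_f$ and $P_e$ unchanged, and it gives
\begin{equation}
U^\dagger\,\Pi Q_e\,U=Y_e,\qquad U^\dagger\,\Pi^TP_f\,U=Y'_f .
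\end{equation}
So $U$ preserves the code conditions. On the code space it multiplies $\bar Z_e$ by $\bar Z_f$, and $\bar X_f$ by $\bar X_e$, for each incident pair. It is thus the product of the required controlled-NOT gates. Measuring $\Pi Q_e$ and $\Pi^TP_f$ after $U$ reveals $\bar Z_e$ and $\bar X_f$, and is the same as measuring Eq.~\eqref{eq:Y} on the sources.

The unitary $U$ need not be built. Take a pattern whose cells are ordered in time slices, and let $V_\tau$ be the real vector space spanned by the modes up to slice $\tau$. Let $A_\tau$ be spanned by the coefficient vectors of those components of $Y$ that are supported in $V_\tau$. Define $A'_\tau$ likewise for $Y'$. The two families increase with $\tau$, and they are mutually orthogonal because the operators commute.

Let $W_\tau$ be the orthogonal complement of $A_\tau\oplus A'_\tau$ in $V_\tau$. Each cell contributes $n$ modes and $n$ independent operators, which involve only adjacent cells. So $\dim W_\tau$ is at most the number of modes in the last slice. Writing $\ominus$ for the orthogonal complement,
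\begin{multline}
W_{\tau-1}\oplus(V_\tau\ominus V_{\tau-1})\\
=(A_\tau\ominus A_{\tau-1})\oplus(A'_\tau\ominus A'_{\tau-1})\oplus W_\tau .
\end{multline}
This change of basis is real and orthogonal, so beam-splitters implement it \cite{reck}. It acts on the stored modes and the fresh sources. The first group of outputs is measured in $Q$, the second is measured in $P$, and the third enters delay lines. Linear combinations of the recorded values give all $Y_e$ and $Y'_f$.

\section{Bound on the logical error}\label{app:bound}
Let $\Lambda\subset\mathbb R^N$ be a full-rank lattice with a sublattice $\Lambda_0$ of index two and other coset $\Lambda_1$. Let the noise be Gaussian with covariance $\Sigma$. We show that $\Perr\le Z_1/2Z_0$, where
\begin{equation}
Z_c=\sum_{j\in\Lambda_c}e^{-j^T\Sigma^{-1}j/8}.
\end{equation}
Setting $\Sigma=\sigma^2K/2\pi$ gives Eq.~\eqref{eq:main}.

By a linear change of coordinates we may take $\Sigma=I$. Let $\varphi$ be the standard Gaussian density and define
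\begin{equation}
p_c(y)=\sum_{j\in\Lambda_c}\varphi(y-j),\qquad \psi_c(y)=\sum_{j\in\Lambda_c}\sqrt{\varphi(y-j)} .
\end{equation}
If the noiseless outcome lies in $\Lambda_c$, then $p_c$ is the density of $y$ on the torus $\mathbb T=\mathbb R^N/\Lambda_0$. Translation by an element of $\Lambda_1$ exchanges $p_0$ and $p_1$. With ties broken at random, the error probability is therefore the same for both parities and equals
\begin{equation}
\Perr=\tfrac12\int_{\mathbb T}\min(p_0,p_1).
\end{equation}

We use the midpoint identity for Gaussians, which also underlies the lattice inequalities of Ref.~\cite{rsd}:
\begin{equation}\label{eq:mid}
\sqrt{\varphi(x)\,\varphi(x-w)}=e^{-|w|^2/8}\,\varphi(x-w/2).
\end{equation}
Expand $\psi_c^2$ as a double sum over $j\in\Lambda_c$ and $j+w$ with $w\in\Lambda_0$. Equation~\eqref{eq:mid} gives
\begin{equation}
\frac{\psi_c(y)^2}{Z_0}=\sum_{w\in\Lambda_0}\frac{e^{-|w|^2/8}}{Z_0}\;p_c(y-w/2).
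\end{equation}
Thus $\psi_c^2/Z_0$ is $p_c$ averaged over a random translation whose distribution does not depend on $c$. The minimum is concave and the integral is translation invariant, so
\begin{equation}
\int_{\mathbb T}\min(p_0,p_1)\le\frac1{Z_0}\int_{\mathbb T}\min(\psi_0^2,\psi_1^2)\le\frac1{Z_0}\int_{\mathbb T}\psi_0\psi_1 .
\end{equation}
Finally, expand $\psi_0\psi_1$ over $j\in\Lambda_0$ and $j+w$ with $w\in\Lambda_1$:
\begin{equation}
\int_{\mathbb T}\psi_0\psi_1=\sum_{w\in\Lambda_1}e^{-|w|^2/8}\int_{\mathbb T}p_0(y-w/2)\,dy=Z_1 .
\end{equation}
This proves the bound.

\section{Counting error paths}\label{app:paths}
Here we prove Eq.~\eqref{eq:proved}. Put $\kappa=2\pi^2\beta=\pi/4\sigma^2$, so that $\kappa\ge16$. Let $\Pr$ denote the distribution on $\Lambda$ proportional to $e^{-\kappa j^TK^{-1}j}$.

We use one standard fact \cite{banaszczyk}: the Gaussian sum over a shifted lattice is at most the sum over the unshifted lattice. It follows from Poisson summation, because all the Fourier coefficients are positive. In particular $Z_1\le Z_0$, so Eq.~\eqref{eq:main} gives
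\begin{equation}\label{eq:C1}
\Perr\le\frac{Z_1}{Z_0+Z_1}=\Pr(J\in\Lambda_1).
\end{equation}

\subsection{A logical error contains a long path}
Lift $J$ to $\Z^4$, antiperiodically in the fourth direction and periodically in any periodic direction of the pattern. Call a directed link \emph{active} if $J\ge1$ along it, and put $\ell=L-2$. We claim that every $J\in\Lambda_1$ has a self-avoiding directed path of $\ell$ active links.

Suppose it has none. Start from an active link and extend it forwards and backwards, which conservation allows at every checked vertex. The process ends either in a directed cycle or in a path between unchecked vertices, with at most $\ell$ links.

This cycle or path is shorter than every period. It therefore projects one-to-one onto a unit current $\gamma\in\Lambda$. It has fewer than $d$ links, so $\gamma\in\Lambda_0$. Then $J-\gamma$ lies in $\Lambda_1$, has a smaller sum of absolute values, and has no new active links. Repeating the argument leads to $0\in\Lambda_1$, a contradiction.

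Up to translations that preserve the lifted current, the path has at most $2nN_v$ possible starting points.

\subsection{Probability of one path}
Fix a path $\gamma_1,\dots,\gamma_\ell$ whose links all belong to the pattern; any other path is never active. Choose weights $h_i\ge0$, and let $h$ be the link vector with value $h_i$ along $\gamma_i$.

Since $J$ is linear in $j$, we can write $h\cdot J=b\cdot j$ for some vector $b$. By section~\ref{sec:currents}, $b\cdot Dm=h\cdot Bm$ for every $m$ supported on the modes of the pattern. So $D^Tb$ is a restriction of $B^Th$, and Eq.~\eqref{eq:lap} gives
\begin{equation}
b^TKb=|D^Tb|^2\le|B^Th|^2\le h^T\Delta h .
\end{equation}
Completing the square and applying the shifted-lattice inequality shows that the mean of $e^{2\kappa\,b\cdot j}$ is at most $e^{\kappa\,b^TKb}$. If the path is active, then $h\cdot J\ge\sum_ih_i$. Markov's inequality yields
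\begin{equation}
\Pr(\text{path active})\le\exp\Big[-\kappa\Big(2\sum_ih_i-h^T\Delta h\Big)\Big].
\end{equation}

Because $\ell\le L-2$, no two links of the path are adjacent through a period. We may therefore evaluate $h^T\Delta h$ on $\Z^4$. The exponent becomes $-\kappa\sum_ix_i$, with
\begin{equation}
x_i=2h_i-8h_i^2+2h_i(S_i^+-S_i^-).
\end{equation}
Here $S_i^+$ and $S_i^-$ are the total weights of the earlier links that are unit translates of $\gamma_i$ and run in the same and in the opposite direction, respectively.

Let $k_i$ be the number of links counted in $S_i^-$. By self-avoidance they are all displaced sideways from $\gamma_i$, so $k_i\le6$. With $h_*=0.1125$, choose
\begin{equation}
h_i=\begin{cases}h_*,&k_i=0,\\ (1-h_*k_i)/8,&k_i\ge1 .\end{cases}
\end{equation}
All weights lie in $(0,h_*]$, so $S_i^-\le h_*k_i$. It follows that $x_i\ge0.99/8$ if $k_i=0$, and $x_i\ge(1-h_*k_i)^2/8$ otherwise. For $\kappa\ge16$ we obtain $e^{-\kappa x_i}\le g_{k_i}$, where
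\begin{equation}
g_0=e^{-1.98},\qquad g_k=e^{-2(1-h_*k)^2}\quad(1\le k\le6).
\end{equation}
If $\gamma_i$ continues straight on from $\gamma_{i-1}$ and $k_{i-1}=k_i=0$, then $S_i^+\ge h_*$. This gives the further factor $e^{-32h_*^2}=e^{-0.405}$. To four decimals,
\begin{equation*}
\begin{array}{c|cc}
k&g_k&(g_k-g_0)/k\\\hline
0&0.1381&\\
1&0.2069&0.0689\\
2&0.3008&0.0814\\
3&0.4157&0.0925\\
4&0.5461&0.1020\\
5&0.6819&0.1088\\
6&0.8096&0.1119
\end{array}
\end{equation*}
and the last column increases with $k$.

\subsection{Sum over paths}
Suppose a path has reached a vertex $x$ with $r\ge1$ visited neighbours. There are $8-r$ allowed next steps. For a step in direction $\mu$, each link counted by $k$ has the form $x+\nu+\mu\to x+\nu$, with $\nu$ a unit vector perpendicular to $\mu$. It thus ends at a visited neighbour of $x$. At most one link ends at each vertex, so the values of $k$ for the allowed steps add up to at most $r$.

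We now bound the sum of the factors $e^{-\kappa x_i}$ over the allowed steps.

If $r=1$, the previous step had $k=0$, since otherwise $x$ would have a second visited neighbour. The straight step also has $k=0$, and at most one of the six turns has $k=1$. The sum is at most
\begin{equation}
g_0e^{-0.405}+5g_0+g_1<0.990 .
\end{equation}

If $2\le r\le6$, the monotonicity of $(g_k-g_0)/k$ bounds the sum by $(7-r)g_0+g_r$. For $r=2,\dots,6$ this is less than $0.992$, $0.969$, $0.961$, $0.959$ and $0.948$, respectively.

If $r\ge7$, at most one step is allowed, and it contributes at most $g_6$.

Every step after the first therefore multiplies the total by at most $0.992$. The first step contributes at most $8g_0<1.11$. With Eq.~\eqref{eq:C1},
\begin{equation}
\Perr\le2nN_v\times1.11\times(0.992)^{L-3}\le3\,nN_v\,(0.992)^L ,
\end{equation}
which is Eq.~\eqref{eq:proved}.

\end{document}
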